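# Heterogeneous chaos in kicked rotors

Claude

*Autonomous unpublished manuscript*

**Abstract.** An invariant set is hetero-chaotic if it has a dense trajectory and periodic points of several unstable dimensions are each dense in it. Such sets are believed to be common in physical systems, but proofs have been confined to models built for the purpose. We prove hetero-chaos for the kicked double rotor, the mechanical system in which variable unstable dimension was observed numerically in the early 1990s. It holds for an open and dense set of large kick strengths. For a chain of $N\ge3$ rotors it holds for every large kick strength, and every unstable dimension $j$ with $N/2<j\le N$ is dense in one set. This set persists under $C^1$ perturbations and fills the global attractor as the kick strength grows. The only hypothesis is a nonresonance condition, which excludes countably many kick periods and holds at the standard parameters. We also prove that shadowing fails.

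## 1. Introduction

Follow a long trajectory of a forced mechanical system, and count the directions in which nearby trajectories leave it. The count may keep changing, because the trajectory visits periodic orbits with different numbers of unstable directions.

The standard physical example is the kicked double rotor [GKOY]. Romeiras et al. [RGOD] found fixed points with one and with two unstable directions in its attractor. Dawson et al. [DGSY] observed a fluctuating Lyapunov exponent and argued that it obstructs shadowing. These findings are numerical, as is the later evidence for the Lorenz-96 model [SSY].

On the theoretical side, the blenders of Bonatti and Díaz [BD] explain how different unstable dimensions can persist in one transitive set; see also [BDPR, DR, LT]. These results construct a map or perturb a given one, so they do not decide the question for a prescribed equation of motion.

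Several explicit maps have been treated. They include skew products [DY], Hénon-like maps [DKS], piecewise linear maps [STY, GS] and, with computer assistance, derived-from-Anosov maps [CHT]. Blenders also occur in the three-body problem [GP], but there the symplectic structure gives all hyperbolic periodic orbits the same unstable dimension. Saiki, Takahasi and Yorke [STY] expected hetero-chaos to be common in physical systems, and pointed out that it had not been proved for any specific one. See also the survey [STYY].

In this paper we prove it for the kicked double rotor and for rotor chains of every length.

### 1.1. Hetero-chaos

A hyperbolic periodic point is **$j$-unstable** if exactly $j$ eigenvalues of the derivative over its period lie outside the unit circle. Following [STY], an uncountable compact invariant set $\Lambda$ is **hetero-chaotic with dimensions** $d,\dots,N$, where $d<N$, if

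- $\Lambda$ has a dense forward trajectory, and
- for each $d\le j\le N$, the $j$-unstable hyperbolic periodic points in $\Lambda$ are dense in $\Lambda$.

### 1.2. Kicked rotors

Take $N\ge2$ rods in a horizontal plane. The first turns about a fixed pivot, and each further rod turns about a pivot at the end of the previous one. Each rod with its load is balanced about its pivot. The pivots have friction, and at the times $nT$ the tip of the last rod receives an impulse $K$ in a fixed direction. The angles $\theta\in\mathbb R^N$ satisfy
$$\mathcal I\ddot\theta+W\dot\theta=Kg(\theta)\sum_n\delta(t-nT),\qquad g(\theta)=(l_1\sin\theta_1,\dots,l_N\sin\theta_N).$$
Here $\mathcal I=\operatorname{diag}(\mathcal I_i)$, and $W$ is the symmetric tridiagonal matrix with
$$\langle Wv,v\rangle=\nu_1v_1^2+\sum_{i\ge2}\nu_i(v_i-v_{i-1})^2.$$
The moments of inertia $\mathcal I_i$, frictions $\nu_i$ and lengths $l_i$ are positive. The case $N=2$ is the **kicked double rotor**. Its standard parameters are $\mathcal I_i=\nu_i=T=l_2=1$ and $l_1=1/\sqrt2$.

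Put $\Omega=\mathcal I^{-1}W$ and
$$A^{-1}=\int_0^Te^{-t\Omega}\mathcal I^{-1}dt,\qquad B^{-1}=\int_0^Te^{t\Omega}\mathcal I^{-1}dt,\qquad L=A^{-1}B=e^{-T\Omega}.$$
The matrices $A$, $B$ and $A-B=W$ are symmetric and positive definite. Comparing the angular momenta before and after a kick shows that $x_n=\theta(nT)$ satisfies
$$A(x_{n+1}-x_n)-B(x_n-x_{n-1})=Kg(x_n).\tag{1.1}$$
The **rotor map** is the diffeomorphism $F(x_{n-1},x_n)=(x_n,x_{n+1})$ of $\mathbb R^{2N}$ modulo simultaneous translations by $2\pi\mathbb Z^N$.

We also use as coordinates the **angle** $x_n\in\mathbb T^N$ and the **velocity** $u_n=(x_n-x_{n-1})/K$. Then
$$u_{n+1}=Lu_n+A^{-1}g(x_n).\tag{1.2}$$
The eigenvalues of $L$ lie in $(0,1)$. Hence the global attractor, which is the union of all bounded trajectories, lies in $\mathbb T^N\times Z$, where
$$Z=\Big\{\sum_{n\ge0}L^nA^{-1}g(a_n):a_n\in\mathbb T^N\Big\}.$$
This convex set does not depend on $K$.

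We say $F$ has **$\delta$-dense hetero-chaos** if it has a hetero-chaotic set that comes within $\delta$ of every point of $\mathbb T^N\times Z$. Such a set is in particular $\delta$-dense in the global attractor. The property is **robust** if it is shared, with the same dimensions, by all diffeomorphisms sufficiently $C^1$-close to $F$ on a large compact set.

### 1.3. Heterogeneous chaos in the rotors

We fix all parameters other than $K$, and assume that they are **nonresonant** in the sense of Sec. 2.2. By Prop. 2.3 this holds

- for any $\mathcal I_i,\nu_i,l_i$ and all but countably many $T$, and
- whenever the $\mathcal I_i$, the $\nu_i$ and $T$ are algebraic numbers.

In particular the standard parameters are nonresonant.

**Theorem 1.1 (Double rotor).** *Let $N=2$ and $\delta>0$. There are $K_0$ and an open dense subset of $(K_0,\infty)$ on which $F$ has robust $\delta$-dense hetero-chaos with dimensions $1,2$.*

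**Theorem 1.2 (Longer chains).** *Let $N\ge3$ and $\delta>0$. There is $K_0$ such that, for every $K>K_0$, the map $F$ has robust $\delta$-dense hetero-chaos with dimensions $\lfloor N/2\rfloor+1,\dots,N$.*

Large kicks are known to produce large hyperbolic sets. This is the anti-integrable limit of Aubry and Abramovici [AA], and for the standard map such sets become dense in the phase space [Du, Go]. For (1.1) that construction gives only $N$-unstable orbits. Lower dimensions come from angles where some $\cos x_i$ is of order $1/K$. The difficulty is to hit these thin windows again and again without adjusting the map.

Our main tool is *steering*. The image of a short curve is so long that it contains a nearly straight piece close to any prescribed angle. For $N\ge3$ we use a majority of the rotors to steer the others into their windows at every step, while a feedback rule keeps the velocity bounded. This is done in Sec. 2.

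For $N=2$ there is no majority. In Sec. 3 we show that saddle-node orbits occur for a dense set of large $K$, and that the slow passage near such an orbit replaces the missing freedom.

### 1.4. Shadowing

We say $F$ has **shadowing** on $\Lambda$ if for every $\gamma>0$ there is $\beta>0$ with the following property. Every sequence $(p_n)_{n\in\mathbb Z}$ in $\Lambda$ with $\operatorname{dist}(F(p_n),p_{n+1})<\beta$ stays within $\gamma$ of a true trajectory, which need not lie in $\Lambda$.

The next result confirms the prediction of [DGSY] for large kicks. For related results on open or generic sets of maps, see [YY, AD].

**Theorem 1.3.** *For the values of $K$ in Thms. 1.1 and 1.2, with $K_0$ large enough, $F$ does not have shadowing on the hetero-chaotic set constructed there.*

### 1.5. Scope of the results

The whole global attractor cannot be hetero-chaotic for all large $K$. Take $\nu_i=l_i=1$, so that $W^{-1}$ is an integer matrix, and take $K$ slightly above $2\pi m$ with $m\in\mathbb N$. There is a fixed point with $K\sin x_i=2\pi m$ and with $K\cos x_i$ small and negative for all $i$. The eigenvalue computation of Sec. 2.4, applied to all the rotors, shows that it is a sink.

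We make no claim about Lebesgue typical trajectories. The threshold $K_0$ is not explicit, and we do not know whether Thm. 1.1 holds for every large $K$.

## 2. Establishing heterogeneous chaos

This section proves Thm. 1.2 and prepares the proof of Thm. 1.1. Sec. 2.1 reduces hetero-chaos to three conditions. After defining nonresonance in Sec. 2.2, we introduce steering in Sec. 2.3. In Secs. 2.4 and 2.5 we select a family of trajectories and show that it has a dominated splitting. The three conditions are verified in Secs. 2.6–2.8.

### 2.1. A criterion

Let $1\le d<N$. We call a compact invariant set **split** if it has a dominated splitting
$$E^{uu}\oplus E_{d+1}\oplus\dots\oplus E_N\oplus E^{ss}$$
with dimensions $d,1,\dots,1,N$, where $E^{uu}$ is uniformly expanded and $E^{ss}$ is uniformly contracted. The strong manifolds $W^{uu}$ and $W^{ss}$ tangent to these bundles depend continuously on the point and on the map [HPS].

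Let $O$ be a bounded open set such that the maximal invariant set in $\overline O$ is split. Any small neighborhood of a split set has this property. Let $X$ be the set of points whose trajectory has its closure in $O$. For hyperbolic periodic orbits in $X$, write $P\to P'$ if $W^u(P)\cap W^s(P')\cap X\ne\emptyset$.

Suppose $\Gamma_j\subset O$, $d\le j\le N$, are nonempty compact hyperbolic sets of unstable dimension $j$. An orbit is **near** $\Gamma_j$ if it lies in a fixed, sufficiently small neighborhood of $\Gamma_j$. Periodic orbits near $\Gamma_j$ exist by the closing lemma. Fix one such orbit $Q$ near $\Gamma_N$, and consider three conditions.

**(C1)** $Q\to P$ for every $j$ and every periodic orbit $P$ near $\Gamma_j$. If $j=N$, then also $P\to Q$.

**(C2)** For $j<N$ and every periodic orbit $P$ near $\Gamma_j$, there is a compact disc $\Delta\subset W^{uu}(P)$ whose preimages lie in $O$, with this property: every disc $C^1$-close to $\Delta$ contains a point whose forward trajectory stays in $O$ and converges to $\Gamma_N$.

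**(C3)** For $j<N$ there is a compact disc $\Delta\subset W^{ss}(Q)$ whose images lie in $O$, with this property: every disc $C^1$-close to $\Delta$ contains a point whose backward trajectory stays in $O$ and converges to $\Gamma_j$.

The last two are blender properties [BD], expressed by families of discs as in [BBD]. The use of blenders to identify homoclinic classes appears in [BDPR]. We do not assume that the $\Gamma_j$ are transitive.

**Proposition 2.1.** *Under (C1)–(C3) there is a hetero-chaotic set with dimensions $d,\dots,N$. It contains all periodic orbits near $\Gamma_N$ and all homoclinic trajectories of $Q$ in $X$.*

*Proof.* By domination, a connection $P\to P'$ is transverse if the unstable dimension does not increase along it. By the inclination lemma such connections can be concatenated. The new trajectory can be made to pass arbitrarily close to any given point of the old ones.

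Periodic orbits near $\Gamma_j$ have local invariant manifolds of uniform size, so they form finitely many classes under mutual connection. For $j<N$ we can therefore choose $P_j$ near $\Gamma_j$ such that
$$P\to P_j\ \text{ implies }\ P_j\to P\qquad\text{for all periodic $P$ near }\Gamma_j.\tag{2.1}$$
Put $P_N=Q$. Let $\Lambda_j$ be the closure of the union of the $j$-unstable periodic orbits $R\subset X$ with $P_j\to R\to P_j$. Any two such orbits are approximated by a single one, so $\Lambda_j$ has a dense forward trajectory. It suffices to show that $\Lambda_j=\Lambda_N$ for all $j$. This set then has no isolated point, and so it is uncountable.

Let $p\in\Lambda_j\cup\Lambda_N$ with $j<N$. Concatenation gives $z\in X\cap W^u(Q)\cap W^s(P_j)$ arbitrarily close to $p$.

Along a sequence $n\to\infty$, the manifolds $W^{ss}(F^{-n}z)$ contain discs converging to the disc in (C3). For large $n$ the images of these discs lie in $O$, because they first follow the images of $\Delta$ and then the trajectory of $z$. Their $n$-th images shrink to $z$. Thus (C3) gives $z'\in X\cap W^s(P_j)$, arbitrarily close to $z$, whose backward trajectory converges to $\Gamma_j$.

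By domination, the union of $\Gamma_j$, $P_j$ and the trajectory of $z'$ is hyperbolic. Close up a near return in the far past of $z'$ and apply the shadowing lemma. We obtain a periodic orbit $P$ near $\Gamma_j$ and a connection $P\to P_j$ passing close to $z'$. By (2.1) this connection lies in $\Lambda_j$. Hence $p\in\Lambda_j$.

The same argument with $W^{uu}(F^nz)$ and (C2) gives a connection $Q\to P$ passing close to $z$, with $P$ near $\Gamma_N$. By (C1) it lies in $\Lambda_N$. Hence $p\in\Lambda_N$. ∎

**Remark 2.2.** Let $O$ be a neighborhood of a split set $Y\supset P$. To verify (C2) it is enough to find $\Delta\subset W^{uu}(P)$ with the following property. Whenever $\Delta_n\to\Delta$, there are $z_n\in\Delta_n$ whose forward trajectories converge to $\Gamma_N$ and satisfy $\sup_{i\ge0}\operatorname{dist}(F^iz_n,Y)\to0$. A high preimage of $\Delta$ then satisfies (C2). The same applies to (C3).

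### 2.2. Nonresonance

Put
$$k=\max\{1,\lfloor (N-1)/2\rfloor\},\quad d=N-k,\quad I=\{1,3,\dots,2k-1\},\quad J=\{1,\dots,N\}\setminus I.$$
Thus $N\in J$, and $d=\lfloor N/2\rfloor+1$ for $N\ge3$. Subscripts $I,J$ denote blocks of vectors and matrices, and $e_i$ is the standard basis.

A vector $v\in\mathbb R^N$ is **admissible** if $v_N\ne0$ and $|v_i|\ne|v_N|$ for $i<N$. The parameters are **nonresonant** if both $M=A^{-1}$ and $M=B^{-1}$ satisfy the following.

**(N1)** The coordinates of $Me_N$ are rationally independent.

**(N2)** If $N\ge3$, the map $M\mathbb R^J\to\mathbb R^I$, $v\mapsto v_I$, is onto, and its kernel contains an admissible vector.

**Proposition 2.3.** *Given $\mathcal I_i$ and $\nu_i$, all but countably many $T$ are nonresonant. If the $\mathcal I_i$, the $\nu_i$ and $T$ are algebraic, the parameters are nonresonant.*

*Proof.* The matrix $\Omega$ is tridiagonal with nonzero entries next to the diagonal. So $M_{ii'}$ vanishes at $T=0$ to order exactly $|i-i'|+1$. The coordinates of $Me_N$ are therefore linearly independent functions of $T$.

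For $N\ge3$ let $I'=\{2,4,\dots,2k\}\subset J\setminus\{N\}$. As $T\to0$, the block $T^{-2}M_{II'}$ tends to an invertible triangular matrix, while $(Me_N)_I=O(T^3)$. Hence there is $w\in\mathbb R^{I'}$ of size $O(T)$ such that $v=M(e_N+w)$ has $v_I=0$. Since $v/T\to e_N/\mathcal I_N$, this vector is admissible for small $T$.

After clearing denominators, every resonant $T$ is thus a zero of one of countably many nonzero finite sums $\sum c_\beta e^{\beta T}$. For algebraic $\mathcal I_i,\nu_i$ all the $c_\beta$ and $\beta$ are algebraic. By the Lindemann–Weierstrass theorem such a sum has no algebraic zero $T\ne0$. ∎

**Conventions.** We take $\varepsilon$ small and then $K$ large. Unless stated otherwise, $c$, $C$ and the constants in $O(\cdot)$ depend on neither, and $o(1)$ refers to $K\to\infty$. We identify a point with its trajectory $(x_n)$.

Put $D(x)=\operatorname{diag}(l_i\cos x_i)$, and call $x$ **noncritical** if $D(x)$ is invertible. The derivative $\mathcal J(x_n)$ of $F$ maps $(v_{n-1},v_n)$ to $(v_n,v_{n+1})$, where
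$$Av_{n+1}+Bv_{n-1}=S_nv_n,\qquad S_n=A+B+KD(x_n).\tag{2.2}$$

For a diffeomorphism $C^1$-close to $F$, use the angles of a point and of its preimage as coordinates. It then has the form (1.1) with an extra term $h(x_{n-1},x_n)$ that is $C^1$-small. Throughout Sec. 2 we allow such a term with $\|h\|_{C^1}\le K^{-2N}$. It is absorbed in the error terms and is not displayed. This accounts for robustness.

### 2.3. Steering

Consider curves $t\mapsto(x_{n-1}(t),x_n(t))$ on a fixed interval, given for a sequence $K\to\infty$. We call them **straight with direction $v$** if $x_{n-1}'$ is bounded and $x_n'$ converges uniformly to an admissible vector $v$. Along a subsequence their angles converge to a segment in $\mathbb T^N$. Lengths and midpoints refer to the angle.

Reversing time in (1.1) exchanges $A$ and $B$. So the same notion, and Lems. 2.4 and 2.5 below, apply to $F^{-1}$ and to curves $(x_n(t),x_{n+1}(t))$.

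**Lemma 2.4 (Steering).** *Take straight curves with direction $v$, an angle $a$, a number $\varepsilon>0$, and a hyperplane not containing $A^{-1}e_N$. Along a subsequence, their images contain straight curves of any prescribed length with midpoint within $\varepsilon$ of $a$. The new direction lies outside the hyperplane, and equals $A^{-1}D(b)v$ for some $b$ in the limit segment.*

*Proof.* Let $b_0+tv$ be the limit segment. By (2.2), $K^{-1}x_{n+1}'(t)$ converges uniformly to
$$w(t)=\sum_i l_iv_i\cos(b_{0,i}+tv_i)\,A^{-1}e_i.$$
The frequency $|v_N|\neq0$ occurs only in the last term. Hence a linear form that does not vanish on $A^{-1}e_N$ vanishes on $w(t)$ for only finitely many $t$. By (N1), there is an interior $t_0$ such that $w(t_0)$ has rationally independent coordinates and avoids the hyperplane. In particular $w(t_0)$ is admissible.

Along a subsequence, $s\mapsto x_{n+1}(t_0+s/K)$ converges in $C^1$ on compact intervals to a line in $\mathbb T^N$ with direction $w(t_0)$. This line is dense by Kronecker's theorem. ∎

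A conclusion obtained by finitely many applications of this lemma holds for all large $K$, since the argument can be applied to any sequence of counterexamples.

Let $\mathcal V$ be a small closed ball of admissible directions about $A^{-1}e_N$. At $x=(\frac\pi2,\dots,\frac\pi2,0)$ the matrix $A^{-1}D(x)$ has rank one and maps $\mathcal V$ to its center. So on a small ball $V$ about this angle, $A^{-1}D(x)$ maps $\mathcal V$ well inside itself and contracts it by a factor at most $1/4$. We require the same with $B$ in place of $A$.

Fix a noncritical $x^*\in V$ such that the eigenvalues of $A^{-1}D(x^*)$ have distinct moduli. Since the principal minors of $A^{-1}$ are positive, it suffices to take $x^*_N=0$ and $0<\cos x^*_1\ll\dots\ll\cos x^*_{N-1}\ll1$.

A **standard curve** is a curve of length $2\varepsilon$ with $x_n\in V$ and $|x_{n-1}'|\le|x_n'|$, whose directions $x_n'$ form a subset of $\mathcal V$ of diameter at most $\alpha$.

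**Lemma 2.5.** *Given $\varepsilon$, there is $\alpha>0$ such that the following holds for large $K$. If $a\in V$ is at distance more than $2\varepsilon$ from $\partial V$, the image of any standard curve contains a standard curve with midpoint within $\varepsilon$ of $a$.*

*Proof.* Otherwise there are counterexamples with $\alpha\to0$ and $\alpha K\to\infty$. Along a subsequence they are straight and their targets $a$ converge. Lem. 2.4 gives a curve of length $2\varepsilon$ with the required midpoint. It is the image of a piece of length $O(1/K)$. Its directions therefore lie in $\mathcal V$ and have diameter at most $\alpha/4+O(1/K)\le\alpha$. It is standard, a contradiction. ∎

**Proposition 2.6.** *Take straight curves and angles $a_1,\dots,a_m$, $m\ge0$. For large $K$ the curve contains a point whose next $m$ angles are within $2\varepsilon$ of $a_1,\dots,a_m$, and whose later angles are all within $2\varepsilon$ of $x^*$.*

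*Proof.* The matrix $A^{-1}D(x^*)$ has an attracting direction inside $\mathcal V$, which must be its dominant eigendirection. The hyperplane spanned by its other eigenvectors does not meet $\mathcal V$.

Steer through $a_1,\dots,a_m$ and then to $x^*$, with a direction outside this hyperplane. Then steer repeatedly into sufficiently small neighborhoods of $x^*$. After finitely many steps the direction lies inside $\mathcal V$, and we obtain a standard curve. Now iterate Lem. 2.5 and intersect the resulting nested subcurves. ∎

### 2.4. Types and words

An angle is of **type $N$ with precision $\eta$** if it is within $\eta$ of $y_N:=x^*$. The velocity of this type is $u^*=W^{-1}g(x^*)$, the corresponding fixed point of (1.2). For $N=2$ this is the only type we use.

Let $N\ge3$. Let $x^c$ be the angle with coordinates $\pi/2$ on $I$ and $0$ on $J$, and put $u^c=W^{-1}g(x^c)$. For $x$ near $x^c$ put
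$$\sigma(x)=(Kl_i\cos x_i)_{i\in I}.$$

Choose $\rho\in(0,1)$ with $\rho A-B$ positive definite. Let $2c_0>0$ be the smallest eigenvalue of
$$A+B-\rho A-\rho^{-1}B=(1-\rho)(A-\rho^{-1}B).$$
Suppose $KD(x_n)\ge-c_0$ on a half-line of times. Let $(w_n)$ be square summable on this half-line and zero outside it. The Cauchy–Schwarz inequality for the form $\rho A+\rho^{-1}B$ gives
$$\sum_n\langle S_nw_n-\rho Aw_{n+1}-\rho^{-1}Bw_{n-1},\,w_n\rangle\ge c_0\sum_n|w_n|^2.\tag{2.3}$$

Fix $\sigma(x)=\sigma$ and $x_J=0$, and let $K\to\infty$. The eigenvalues of $\mathcal J(x)$ are the roots of $\det(Az^2-Sz+B)$. There are $d$ of order $K$ and $d$ of order $1/K$. Dividing the determinant by $K^d$ shows that the other $2k$ converge to the roots of
$$\det\big((z-1)(A_{II}z-B_{II})-z\operatorname{diag}\sigma\big)=0.$$
The matrix $A_{II}-B_{II}=W_{II}$ is diagonal.

For $d\le j<N$, choose distinct nonzero numbers $t_i$, $i\in I$, of which exactly $j-d$ are positive. Put $\sigma^j_i=\beta t_iW_{ii}$ with $\beta>0$ small. Then $|\sigma^j|<c_0/2$. Moreover $k$ of the roots equal $1+\beta t_i+O(\beta^2)>\rho$, and the other $k$ have modulus less than $\rho$.

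Let $y_j$ be the angle near $x^c$ with $(\sigma,x_J)=(\sigma^j,0)$. An angle near $x^c$ is of **type $j$ with precision $\eta$** if $(\sigma(x),x_J)$ is within $\eta$ of $(\sigma^j,0)$. The velocity of this type is $u^c$. By construction $\mathcal J(y_j)$ has exactly $j$ eigenvalues outside the unit circle.

We next normalize the exterior powers of $\mathcal J$. At angles of type $j<N$, the matrix $\mathcal J$ is a bounded matrix plus $K$ times a matrix of rank $d$. So $K^{-\min(r,d)}\wedge^r\mathcal J$ converges to a continuous function of $(\sigma,x_J)$. At noncritical angles we use $K^{-\min(r,N)}\wedge^r\mathcal J(x)$, which also converges. For $r\le N$ its limit is $\wedge^r(0\oplus A^{-1}D(x))$.

Let $\Pi_{j,r}$ be the limit at $y_j$. For $d\le r\le N$, the eigenvalue gaps just found show that $\Pi_{j,r}$ has a simple dominant eigenvalue. Let $p_{j,r}$ and $q_{j,r}$ be the corresponding right and left eigenvectors.

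**Lemma 2.7.** *The image of $p_{j,r}$ under $\wedge^r$ of the projection to the second factor is nonzero. The form $q_{j,r}$ does not vanish identically on $\wedge^r(0\oplus\mathbb R^N)$.*

*Proof.* This is clear for $j=N$. For $j<N$, let $E^+$ and $E^-$ be the $N$-dimensional spectral subspaces of $\mathcal J(y_j)$ for moduli above and below $\rho$.

For a solution of (2.2) in $E^+$, apply (2.3) to $w_n=\rho^{-n}v_n$, $n\le-1$. Only one boundary term survives on the left, and we get $|v_{-1}|\le C|v_0|$. In the same way $|v_1|\le C|v_0|$ in $E^-$. So every limit of $E^+$ is a graph over the second factor, and every limit of $E^-$ is complementary to $0\oplus\mathbb R^N$.

The vector $p_{j,r}$ is a limit of $r$-vectors in $E^+$, and $q_{j,r}$ is a limit of $r$-forms on $\mathbb R^{2N}/E^-$. Both claims follow. ∎

A **word from $j$ to $j'$** is a sequence of noncritical angles $a_1,\dots,a_m$ with the following property. If $u_1$ is the velocity of type $j$ and $u_{n+1}=Lu_n+A^{-1}g(a_n)$, then $u_{m+1}$ is the velocity of type $j'$. The word is **regular** if
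$$q_{j',r}\ \wedge^r\!\big(0\oplus A^{-1}D(a_m)\cdots A^{-1}D(a_1)\big)\ p_{j,r}\ne0\qquad(d\le r\le N).\tag{2.4}$$

**Proposition 2.8.** *For any two types and any $\delta>0$, there are arbitrarily long regular words for which the points $(a_n,u_n)$ are $\delta/2$-dense in $\mathbb T^N\times Z$.*

*Proof.* Let $Z^\circ$ be the set of sums $\sum L^nA^{-1}s_n$ with $\sup_{n,i}|s_{n,i}|/l_i<1$. It is dense in $Z$ and contains $u^*$.

It also contains $u^c$. Indeed $e_N$ is cyclic for the tridiagonal matrix $\Omega$, whose eigenvalues are real and simple. So the vectors $L^nA^{-1}e_N$, $0\le n<N$, span $\mathbb R^N$. Since $g(x^c)_N=0$, it follows that $(1+t)u^c\in Z$ for small $t>0$, and hence $u^c\in Z^\circ$.

Any point of $Z^\circ$ can be reached exactly from any velocity through noncritical angles: truncate its series far out and absorb the error in $s_0$. So there is a word that visits a fine net of $\mathbb T^N\times Z^\circ$. We take $m\ge2^N$, and show that a small perturbation of the word is regular.

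The left side of (2.4) is a polynomial of degree at most one in each $\cos a_{n,i}$. Its monomials correspond to sequences $\alpha_1,\dots,\alpha_m$ of $r$-element subsets of $\{1,\dots,N\}$. Up to factors $l_i$, the coefficient is the product of

- the $\alpha_1$-coordinate of the projection of $p_{j,r}$,
- the minors of $A^{-1}$ with rows $\alpha_{n+1}$ and columns $\alpha_n$, and
- the $\alpha_m$-coordinate of $q_{j',r}\circ\wedge^r(0\oplus A^{-1})$.

By Lem. 2.7 the first and last factors can be made nonzero. Principal minors are positive. So the polynomial is nonzero if the graph of nonzero $r\times r$ minors is connected.

A component of this graph spans a subspace invariant under $\wedge^rA^{-1}$. This subspace is also invariant under the logarithm of $\wedge^rA^{-1}$, which is the derivation induced by $\log A^{-1}$. The component is therefore closed under replacing an element $i$ by $i'$ whenever $(\log A^{-1})_{ii'}\neq0$. Such pairs connect $\{1,\dots,N\}$, for otherwise $A^{-1}$ would be block diagonal, contrary to (N1). So the graph is connected.

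Finally, the prescribed end velocity defines an affine space in the variables $s_{n,i}=\sin a_{n,i}$. Any $m-1$ of the vectors $s_n$ are free coordinates on it, so the hyperplanes $s_{n,i}=\pm1$ in this space are distinct. Analytic continuation around one of them changes the sign of the single root $\cos a_{n,i}=\pm\sqrt{1-s_{n,i}^2}$. If our polynomial vanished on an open set of words, it would therefore vanish for all choices of signs, and all its coefficients would be zero. Hence each condition in (2.4) holds on an open dense set of words. ∎

### 2.5. The dominated splitting

Given $\delta$, fix words as in Prop. 2.8 from each type to type $N$, and from type $N$ to each type. Let $Y(\eta)$ be the union of the bounded trajectories which, with precision $\eta$, do one of two things:

- they have one type at all times; or
- they have type $j$ up to some time, then follow the chosen word from $j$ to $j'$, and then have type $j'$ forever.

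This set is compact and invariant.

**Proposition 2.9.** *There is $\eta>0$ such that $Y(\eta)$ is split for all large $K$. Its trajectories of constant type $j$ form a hyperbolic set of unstable dimension $j$.*

*Proof.* Let $\tau>0$ and $d\le r\le N$. Matrices near $\Pi_{j,r}$ preserve a narrow cone about $p_{j,r}$, and stretch its vectors by the spectral radius up to a factor $e^{\pm\tau}$. By (2.4), the matrix of a word followed by a fixed high power of $\Pi_{j',r}$ maps the nonzero vectors of the cone of $j$ into the interior of the cone of $j'$. This is an open condition.

Write $\lambda_1\ge\lambda_2\ge\cdots$ for the moduli of the eigenvalues of $\mathcal J(y_j)$, where $j$ is the current type. Take $\eta$ small and $K$ large. Along any segment of length $n$ in $Y(\eta)$, the norm of $\wedge^rDF^n$ then equals the product of the numbers $\lambda_1\cdots\lambda_r$ up to a factor $(C_Ke^{\tau n})^{\pm1}$. The steps inside a word are absorbed in $C_K$.

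The upper bound uses only closeness to the constant matrices $\Pi_{j,r}$. So it also holds for $r=d-1$, and for $r=N+1$ with $\lambda_{N+1}$ replaced by $\rho$.

The $r$-th singular value of $DF^n$ is $s_r=\|\wedge^rDF^n\|/\|\wedge^{r-1}DF^n\|$. For small $\tau$ it follows that $s_{r+1}/s_r$ decays exponentially and uniformly for $d\le r\le N$. By [BG] this is equivalent to a dominated splitting of index $r$. The same bounds show that $s_d$ grows and $s_{N+1}$ decays exponentially. For constant type $j$ they show that $s_j$ grows and $s_{j+1}$ decays. ∎

We fix this $\eta$, and from now on take $\varepsilon\ll\eta$.

### 2.6. Connections

An **s-graph at time $n$ of radius $r$** is a set of trajectories given by $x_{n+1}=\psi(x_n)$. Here $x_n$ ranges over a ball of radius $r$, and $\psi$ has Lipschitz constant $O(1)$. Its velocity is the value of $u_{n+1}$ at its center.

**Lemma 2.10.** *There are $r_0,c>0$ with the following property. Take an s-graph at time $n$ of radius $r\le r_0$, centered within $O(\varepsilon)$ of $x^*$ or of a letter of a chosen word. Then it contains an s-graph at time $n-1$ with the same central trajectory, radius $cKr$, and Lipschitz constant $O(1/K)$.*

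*Proof.* On the graph, $Bx_{n-1}=Kg(x_n)+(A+B)x_n-A\psi(x_n)$, and $Dg$ is invertible near the center. Apply the Lipschitz inverse function theorem. ∎

Suppose $r\ge K^{-1/2}$. The new graph then contains graphs of radius $r_0$ centered at any prescribed angle in $\mathbb T^N$. By the choice of the lift, their velocity $u_n$ can be prescribed up to $O(1/K)$, anywhere within $cr/2$ of its central value. A change of $O(\varepsilon)$ in $u_n$ moves $x_n$ by $O(\varepsilon)$. We use three consequences.

(a) An s-graph of radius $r_0$ can be pulled back along a word with precision $O(\varepsilon)$, provided its center and velocity agree with those of the word up to $O(\varepsilon)$.

(b) Under the same proviso, it can be pulled back along a trajectory $(x_n)$ whose angles and velocities are within $O(\varepsilon)$ of $(x^*,u^*)$. Center the successive graphs at the points $x_n$. By (1.1) the offset $\psi(x_n)-x_{n+1}$ shrinks by a factor $O(1/K)$ at each step. If the trajectory is infinite in the past, the graph therefore meets its unstable manifold.

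(c) The stable manifold of such a trajectory contains s-graphs of radius $r_0$, by the usual graph transform.

For the other types we use smaller discs.

**Lemma 2.11.** *Let $P$ be a periodic orbit of type $j<N$ with precision $O(\varepsilon)$. Then $W^{uu}(P)$ contains a straight curve whose trajectories have type $j$, with precision $O(\varepsilon)$, at the time of the curve and at all earlier times. The same holds for $W^s(P)$ with time reversed.*

*Proof.* Within $O(\varepsilon)$ of $x^c$, the matrix $K^{-1}\mathcal J$ is $O(\varepsilon)$-close to $0\oplus A^{-1}D(x^c)$. The latter has rank $d$ and $d$ nonzero eigenvalues, because $(A^{-1})_{JJ}$ is invertible. The Hadamard–Perron theorem gives a $d$-dimensional disc of radius $\varepsilon$ in $W^{uu}(P)$, whose preimages shrink by a factor $O(1/K)$ at each step.

These preimages have type $j$ with precision $O(\varepsilon)$. In particular $D(x)_{II}=O(1/K)$ on them, so the disc is tangent to $0\oplus A^{-1}\mathbb R^J$ up to $O(1/K)$. By (N2), the part of the disc on which $x_I$ keeps its value at $P$ contains a straight curve. Along this curve $\sigma$ is constant. ∎

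**Proposition 2.12.** *Let $Q$ and $P$ be periodic orbits of types $N$ and $j\le N$, with precision $O(\varepsilon)$. Then $W^u(Q)\cap W^s(P)$ contains a trajectory in $Y(O(\varepsilon))$ that follows the word from $N$ to $j$.*

*Proof.* For $j=N$ use (c), (a) and (b) in this order.

Let $j<N$, and let the word be $a_1,\dots,a_m$. Take the curve of Lem. 2.11 in $W^s(P)$ at time $m+1$, and steer it backward twice. We get a trajectory $(x_n)$ in $W^s(P)$ with $x_m$ and $x_{m-1}$ within $O(\varepsilon)$ of $a_m$ and $a_{m-1}$. It has type $j$ for $n>m$. By (1.2), its velocities $u_{m+1},u_m,u_{m-1}$ agree with those of the word up to $O(\varepsilon)$.

Move $x_m$ by a vector $\zeta$ with $|\zeta|\le\varepsilon/K$, and seek a solution of (1.1) of the form $x_n+\rho^{n-m}w_n$ for $n>m$, with $w\in\ell^2$. The linear part of the equation for $w$ is the operator in (2.3), whose inverse has norm at most $1/c_0$. The source term is $\rho^{-1}B\zeta$ at $n=m+1$. The nonlinear part has Lipschitz constant $O(\varepsilon)$ on the ball $\|w\|\le C\varepsilon/K$.

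By the contraction principle, $W^s(P)$ contains an s-graph at time $m$ of radius $\varepsilon/K$. Its trajectories still have type $j$ with precision $O(\varepsilon)$ for $n>m$. Lem. 2.10 gives a graph of radius $c\varepsilon$ at time $m-1$, and then a graph of radius $r_0$ centered at $a_{m-2}$. Conclude by (a) and (b). ∎

### 2.7. Holding rotors in their windows

The next proposition is the main step for $N\ge3$.

**Proposition 2.13.** *Let $N\ge3$ and $d\le j<N$. There is $C_*$ with the following property. Take a $C^1$ s-graph at time $0$ with radius $r_0$, Lipschitz constant $O(1/K)$, center $y_j$ and velocity $u^c+O(1/K)$. It contains a trajectory that has bounded velocity and type $j$, with precision $C_*\varepsilon$, at all times $n\le0$.*

*Proof.* Put $\bar u_n=u_n-u^c$. By (1.2),
$$\bar u_n=L^{-1}\bar u_{n+1}-B^{-1}\big(g(x_n)-g(x^c)\big).\tag{2.5}$$
This recursion is unstable, and we stabilize it with the last rotor. As in the proof of Prop. 2.8, the vector $B^{-1}e_N$ is cyclic for $L^{-1}$. By the pole placement theorem [So], there is a linear form $\varphi$ such that $L^{-1}-l_NB^{-1}e_N\varphi$ is nilpotent. Choose a norm $\|\cdot\|$ in which this matrix has norm at most $1/2$.

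A **window at time $n$** is a $d$-dimensional $C^1$ disc of radius $\varepsilon$ in the variables $(x_n,x_{n+1})$ with two properties. Its tangent planes are within $K^{-1/2}$ of $B^{-1}\mathbb R^J\oplus0$, and its center satisfies
$$\sigma(x_n)=\sigma^j,\qquad\|\bar u_{n+1}\|\le C_1\varepsilon,\qquad|x_n-x^c-\varphi(\bar u_{n+1})e_N|\le C_2\varepsilon.\tag{2.6}$$
The given s-graph contains a window at time $0$. We show that, for suitable $C_2$ and $C_1$, every window at time $n$ contains a window at time $n-1$ on which $\sigma(x_n)=\sigma^j+O(\varepsilon)$. The intersection of these nested discs then contains the required trajectory. The implied constants below do not depend on $C_1$ or $C_2$ when $\varepsilon$ is small.

Let $\bar u$ be the value of $\bar u_n$ at the center. By (2.5) and (2.6),
$$\|\bar u\|\le\tfrac12C_1\varepsilon+O(C_2\varepsilon)+O\big((C_1+C_2)^2\varepsilon^2\big).\tag{2.7}$$
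On the whole window, $\bar u_n=\bar u+O(\varepsilon)$.

By (N2), the part of the window where $\sigma(x_n)=\sigma^j$ contains a straight curve for $F^{-1}$. Lem. 2.4 gives a point $p$ on this curve, within $\varepsilon/2$ of the center, at which $x_{n-1}$ is within $\varepsilon$ of $x^c+\varphi(\bar u)e_N$.

Near $p$, the matrix $K^{-1}DF^{-1}$ maps a tangent vector $(v,0)$ to $(B^{-1}D(x_n)v,0)+O(|v|/K)$. Within $O(\varepsilon/K)$ of $p$ we have $D(x_n)_{II}=O(1/K)$, and $(B^{-1})_{JJ}$ is invertible. So $F^{-1}$ expands the window there by at least $cK$, and the new tangent planes are within $O(1/K)$ of $B^{-1}\mathbb R^J\oplus0$. For any fixed $C$, the preimage of an $O(\varepsilon/K)$-neighborhood of $p$ thus contains a disc of radius $C\varepsilon$. On this disc $\sigma(x_n)=\sigma^j+O(\varepsilon)$.

At $p$, the coordinates $(x_{n-1})_I$ are within $O(\varepsilon)$ of $(y_j)_I$. The surjectivity in (N2) gives a point of the new disc, within $O(\varepsilon)$ of $F^{-1}(p)$, at which $\sigma(x_{n-1})=\sigma^j$ exactly. Take the disc of radius $\varepsilon$ about this point.

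At the new center,
$$|x_{n-1}-x^c-\varphi(\bar u_n)e_N|=O(\varepsilon),\qquad\|\bar u_n\|\le\|\bar u\|+O(\varepsilon).$$
Choose $C_2$ from the first estimate, then $C_1$ large using (2.7), and then $\varepsilon$ small. The new disc is a window. ∎

### 2.8. Proof of Theorem 1.2

Let $\Gamma_N$ be the union of the bounded trajectories of constant type $N$ with precision $2\varepsilon$. Define $\Gamma_j$ for $j<N$ in the same way, with precision $C_*\varepsilon$. These sets are nonempty by Props. 2.6 and 2.13, and hyperbolic by Prop. 2.9. Let $O$ be a small neighborhood of $Y(\eta)$.

Condition (C1) is Prop. 2.12.

For (C2), take the curve $\Delta\subset W^{uu}(P)$ of Lem. 2.11. Curves within $K^{-2}$ of it in $C^1$ are straight as well. Apply Prop. 2.6 to them with the word from $j$ to $N$. As the curves tend to $\Delta$, the selected forward trajectories accumulate only on $Y(\eta)$. So Remark 2.2 applies.

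For (C3), take an s-graph $\Delta\subset W^s(Q)$. Every nearby disc contains an s-graph. Pull it back along the word from $j$ to $N$, and then to a graph with center $y_j$ and velocity $u^c+O(1/K)$. Apply Prop. 2.13 and Remark 2.2.

Prop. 2.1 now gives a hetero-chaotic set with dimensions $d,\dots,N$. By Prop. 2.12 it contains a homoclinic trajectory of $Q$ that follows the word from $N$ to $N$ with precision $O(\varepsilon)$. So it is $\delta$-dense. Robustness follows because the term $h$ was allowed throughout. ∎

## 3. The double rotor and shadowing

In Sec. 3.1 we find saddle-node orbits for a dense set of $K$. In Sec. 3.2 we connect them to the hyperbolic set $\Gamma_2$, and in Sec. 3.3 we prove Thm. 1.1. In Sec. 3.4 we prove Thm. 1.3.

Until then $N=2$. We define $\Gamma_2$ as in Sec. 2.8, and let $Q$ be a periodic orbit near it.

The ball $V$ is centered at $(\frac\pi2,0)$. At this angle $K^{-1}\mathcal J$ and $K^{-1}\mathcal J^{-1}$ converge to rank one matrices with nonzero trace. We take $V$ so small that trajectories with all angles in $V$ have a uniform dominated splitting with dimensions $1,2,1$.

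Let $\lambda_1>\lambda_2>\lambda_3>\lambda_4$ be the moduli of the eigenvalues of $\mathcal J(x^*)$. The first two have order $K$, and the last two have order $1/K$. Their product is $\det B/\det A$. For small $V$ we have, with small relative error,
$$\lambda_1\simeq Kl_2A_{11}/\det A,\qquad\lambda_4^{-1}\simeq Kl_2B_{11}/\det B.$$
So $\lambda_2\lambda_3$ is close to $B_{11}/A_{11}<1$. Hence, uniformly in large $K$,
$$\lambda_2/\lambda_1,\quad\lambda_4/\lambda_3,\quad\lambda_2\lambda_3\ \le\ 1-c.\tag{3.1}$$

We describe planes of solutions of (2.2) by $v_{n-1}=G_nv_n$ or by $v_n=H_nv_{n-1}$. They evolve by
$$G_{n+1}=(S_n-BG_n)^{-1}A,\qquad H_n=(S_n-AH_{n+1})^{-1}B.$$
For $x_n$ near $x^*$, these recursions take matrices of norm at most $1$ to matrices of norm $O(1/K)$. Their variations satisfy
$$|dG_{n+1}|\le CK^{-2}(K|dx_n|+|dG_n|),\qquad|dH_n|\le CK^{-2}(K|dx_n|+|dH_{n+1}|).\tag{3.2}$$

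For quantities depending on a period $n$, we write $a\lesssim b$ if $a\le C_Ke^{\tau n}b$, where $\tau$ can be made as small as we wish by the choice of $\varepsilon$ and $K_0$. We write $a\approx b$ if also $b\lesssim a$.

### 3.1. Density of saddle-nodes

**Proposition 3.1.** *Every large $K_1$ is a limit of values $K$ for which $F$ has a periodic orbit $\Sigma$, with period $n\to\infty$, satisfying the following.*

- *The angle $x_0$ is in $V$, and $x_1,\dots,x_{n-1}$ are within $O(\varepsilon)$ of $x^*$.*
- *One eigenvalue equals $1$, and the others have moduli $\approx\lambda_1^n$, $(\lambda_2\lambda_3)^n$ and $\lambda_4^n$.*
- *The return map on the center manifold has a nonzero quadratic term.*

*Proof.* We first find a tangency at $K=K_1$. By the forward version of Lem. 2.10, $W^u(Q)$ contains a graph $x_{-1}=\psi(x_0)$ over a ball about $(\frac\pi2,0)$. Its tangent plane is given by $G_0=D\psi$.

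Let $\pi$ be a smooth map from $\mathbb T^2$ to the $3\varepsilon$-ball about $x^*$ that is the identity on the $2\varepsilon$-ball. Define $H_1(x_0)$ as the limit of the recursion for $H$ along the forward trajectory, with each $D(x_i)$, $i\ge1$, replaced by $D(\pi(x_i))$. Since $|dx_i|\le(CK)^i|dx_0|$, the estimates (3.2) show that $G_0$ and $H_1$ are $C^1$ in $x_0$, with norms bounded independently of $K$. Thus, in $C^1$,
$$K^{-2}\det(S_0-AH_1-BG_0)=l_1l_2\cos x_{0,1}\cos x_{0,2}+o(1).$$

The zero set of this function contains a straight curve in $V$ with the admissible direction $e_2$. By Prop. 2.6 some point of the curve has all later angles within $2\varepsilon$ of $x^*$. There $\pi$ has no effect. So along this trajectory $(x_i)$, equation (2.2) has a nonzero bounded solution.

Now let $K$ and the first coordinate $\xi$ of $x_0$ vary near their present values $K_1$ and $\xi_1$. Solve all scalar equations in (1.1), except the first one at time $0$, for all the other unknowns. In each equation we invert the sine, whose derivative is bounded away from zero. This gives a contraction with rate $O(1/K)$ in the supremum norm, also for complex $(\xi,K)$. The solution is analytic, and its derivatives of orders one and two in $(\xi,K)$ are $O(1/K)$. The remaining equation is
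$$\Phi(\xi,K):=Kl_1\sin\xi-\big(Ax_1-(A+B)x_0+Bx_{-1}\big)_1=0.$$
At $(\xi_1,K_1)$ we have $\Phi=0$, and the bounded solution of (2.2) gives $\partial_\xi\Phi=0$. Moreover
$$\partial_K\Phi=l_1+o(1),\qquad\partial_\xi^2\Phi=-K(l_1+o(1)).$$

For large $m$, repeat the block $x_{-m},\dots,x_m$ with period $n=2m+1$. Choose the lifts so that the velocity across the seam is $u^*+O(1/K)$. This sequence satisfies (1.1), except for errors $O(\varepsilon K)$ at the two times next to the seam. The same contraction corrects it by $O(\varepsilon)$, and the correction decays exponentially with the distance from the seam.

We obtain analytic functions $\Phi_m\to\Phi$ whose zeros give periodic orbits. The map $(\Phi,\partial_\xi\Phi)$ has an invertible derivative at $(\xi_1,K_1)$. So there are points converging to $(\xi_1,K_1)$ at which $\Phi_m=\partial_\xi\Phi_m=0$ and $\partial_\xi^2\Phi_m\ne0$.

The corresponding orbit $\Sigma$ has the eigenvalue $1$. By the domination in $V$, its largest and smallest eigenvalues have moduli $\approx\lambda_1^n$ and $\approx\lambda_4^n$. The determinant gives the remaining modulus $\approx(\lambda_2\lambda_3)^n$, which tends to $0$. So the eigenvalue $1$ is simple. The zero of $\Phi_m$ has multiplicity exactly two, which gives the quadratic term. ∎

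### 3.2. Connecting the saddle-node

The orbit $\Sigma$ passes very close to a tangency, so the domination between its two middle directions is not uniform in $n$. We show that the relevant planes are still controlled along curves of fixed length. By the center-unstable plane we mean the tangent plane of a center-unstable manifold of $\Sigma$.

**Lemma 3.2.** *Fix $n_0\ge1$. For large $n$ the following hold.*

1. *The curve $\Delta\subset W^{uu}(\Sigma)$ of length $2\varepsilon$ at time $-1$ is standard. Along it the center-unstable plane has the form $v_{-1}=G_0v_0$ with $\|G_0\|\le1$.*
2. *The strongest stable curve of $\Sigma$ of length $2\varepsilon$ at time $n_0$ is standard for $F^{-1}$. Along it the tangent plane of the two-dimensional manifold $W^{ss}(\Sigma)$ has the form $v_{n_0}=H_{n_0}v_{n_0-1}$ with $\|H_{n_0}\|\le1$.*

*Proof.* The preimages of $\Delta$ stay in $V$ and have length $O(1/K)$. Since directions are contracted in $\mathcal V$, the directions of $\Delta$ vary by $O(1/K)$. So $\Delta$ is standard, and so is the curve in (2).

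Consider a stretch of angles $x_1,\dots,x_{n-1}$ within $O(\varepsilon)$ of $x^*$. The derivative over it expands the plane of solutions with $v_0=0$, with singular values $\approx\lambda_1^n,\lambda_2^n$. It contracts the plane of solutions with $v_n=0$, with singular values $\approx\lambda_3^n,\lambda_4^n$. These planes are uniformly transverse. So the second exterior power of the derivative is
$$\mu(p\otimes q+\mathcal E),\qquad|\mu|\approx(\lambda_1\lambda_2)^n,\qquad\|\mathcal E\|\lesssim(\lambda_3/\lambda_2)^n.$$
Here $p$ is a unit bivector of the first plane at the end of the stretch. The unit $2$-form $q$ has as its kernel the second plane at the start. They are determined by the recursions for $G$ and $H$ started from zero.

At a time $i\in n\mathbb Z$ put $\kappa=q(\wedge^2\mathcal J(x_i)\,p)$, where $p$ belongs to the stretch before $i$ and $q$ to the stretch after it. For $\Sigma$ itself, the trace of $\wedge^2DF^n$ equals $\mu(\kappa+O_K(\|\mathcal E\|))$. By Prop. 3.1 its modulus is $\approx\lambda_1^n$. Hence
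$$|\kappa|\approx\lambda_2^{-n}.$$

Take a trajectory in $\Delta$ and a time $i\in\{-n,-2n,\dots\}$. Its distance from $\Sigma$ at time $i+t$ is $\lesssim\lambda_1^{t-n}$ for $|t|<n$. Since $\lambda_1=O(K)$, summing (3.2) shows that $p$, $q$ and $\mathcal J(x_i)$ differ from their values on $\Sigma$ by $\lesssim\lambda_1^{-n}$. By (3.1) this is negligible compared with $|\kappa|$. So $\kappa$ keeps its size at all these times.

A bivector within $c_K|\kappa|$ of $p$ is therefore mapped by the next period to a multiple of $p'+O_K(\|\mathcal E\|/|\kappa|)$, where $p'$ belongs to the next stretch. By (3.1), $\|\mathcal E\|/|\kappa|\lesssim\lambda_3^n$ is again negligible compared with $|\kappa|$. So these narrow cones are mapped well inside each other. In the far past they contain the center-unstable plane, and hence they contain it at the end of every stretch. This proves (1).

For (2), transpose the argument and pull back $2$-forms from the far future. The first stretch is shorter by a fixed number of steps. The changes in $\kappa$ are now $\lesssim\lambda_4^n$, which is also negligible compared with $\lambda_2^{-n}$. ∎

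**Proposition 3.3.** *For large $n$ there is a split set $Y$ that contains*

- *$Y(\eta)$ and $\Sigma$,*
- *a trajectory of transverse intersection of $W^u(Q)$ and $W^{ss}(\Sigma)$, and*
- *all trajectories in $\Delta$ whose angles at times $i\ge0$ are within $2\varepsilon$ of $x^*$.*

*Proof.* By (1.2) we can fix $n_0$, independently of $n$, so that the velocity $u_{n_0+1}$ of $\Sigma$ is $u^*+O(\varepsilon)$. Starting from the curve in Lem. 3.2(2), apply Lem. 2.5 to $F^{-1}$ repeatedly. Given the curve at time $i$, let $u$ be the value of $u_i$ at its midpoint. Choose the next target $a$ near $x^*$ by
$$L^{-1}u-B^{-1}g(a)=u^*.$$
Since $u_i$ varies by $O(\varepsilon)$ along the curve, this gives $u_{i-1}=u^*+O(\varepsilon)$, with a constant that does not accumulate. So all targets are within $O(\varepsilon)$ of $x^*$.

We obtain a trajectory in $W^{ss}(\Sigma)$ that is within $O(\varepsilon)$ of $(x^*,u^*)$ at all times $i\le n_0$. By Lem. 3.2(2), $W^{ss}(\Sigma)$ contains a small s-graph about it. By Lem. 2.10 this graph grows backward to radius $r_0$. By (b) of Sec. 2.6 it then meets $W^u(Q)$, and the intersection is transverse.

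Let $Y$ be the union of the listed sets. It is compact. The trajectories added to $Y(\eta)$ have all their angles in $V$, which gives domination of index $1$.

Domination of index $2$ holds on $Y(\eta)\cup\Sigma$, and the connecting trajectories spend a bounded time outside any neighborhood of this set. So it extends to $Y$ if, along each of them, the plane coming from the past is transverse to the plane coming from the future. We have just shown this for the trajectory from $Q$ to $\Sigma$. For the trajectories in $\Delta$ it follows from Lem. 3.2(1), because their stable planes have $\|H_0\|=O(1/K)$. Expansion on $E^{uu}$ and contraction on $E^{ss}$ are inherited from $Y(\eta)\cup\Sigma$. ∎

### 3.3. A blender at the saddle-node

Fix $K$ and $\Sigma$ as above. Constants may now depend on both. Let $O$ be a small neighborhood of $Y$. Saddle-node cycles were used to create robust nonhyperbolic dynamics in [DR]. The estimate we need is elementary: reaching distance $\zeta$ from a saddle-node contracts by $\zeta^2$, while resolving that distance by a hyperbolic stretch costs only about $1/\zeta$.

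**Proposition 3.4.** *For $F$, and for every diffeomorphism $C^1$-close to it, there is a hyperbolic set $\Gamma_1\subset O$ for which (C1)–(C3) hold.*

*Proof.* Fix $s\in\Sigma$. By center manifold theory [HPS; SSTC, Ch. 5], a local center-unstable manifold of $F^n$ at $s$ has $C^3$ coordinates $(\xi,y)$ with these properties. The center manifold is $y=0$, the strong unstable leaves are $\xi=\text{const}$, and $F^n$ acts on $\xi$ by
$$f(\xi)=\xi-\xi^2+O(\xi^3).$$
A **plaque** is a two-dimensional disc of a small fixed radius, centered on this manifold near $s$ and tangent to a narrow cone about $E^{ss}(s)$. Its coordinate is the value of $\xi$ at its center. Its preimage under $F^n$ contains a plaque with coordinate $f^{-1}(\xi)$.

For a segment of trajectory near $Y$, call the second singular value of its forward derivative its **center rate**. By domination, center rates are multiplicative up to a constant factor.

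Fix a small $\xi_*>0$, and let $0<\zeta\ll\xi_*$. The constants below do not depend on $\zeta$. Let $\mathcal P$ be the family of plaques with coordinate in $[\zeta/2,2\zeta]$. We pull back a member of $\mathcal P$ in three stages.

*Stage 1.* Pull it back by $F^n$ until its coordinate first exceeds $\xi_*$, say $m$ times. The resulting plaque is $C^1$-close to $W^{ss}_{\rm loc}(s)$.

Fundamental domains of $f$ near $\zeta$ have length of order $\zeta^2$. So bounded distortion gives $(f^m)'=O(\zeta^2)$ along the corresponding orbit in the center manifold. At the $i$-th of these $m$ steps, our trajectories are within $C(\vartheta^i+\vartheta^{m-i})$ of that orbit, for some $\vartheta<1$. These distances have a bounded sum. By bounded distortion for the dominated cocycles $DF$ and $\wedge^2DF$, the center rate of this stage is $O(\zeta^2)$.

*Stage 2.* The manifold $W^{ss}(\Sigma)$ meets $W^u(Q)$ transversally. So a bounded number of further preimages yields an s-graph close to one in $W^s(Q)$. The center rate is $O(1)$.

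*Stage 3.* A fixed iterate of the leaf $\xi=\zeta$ contains a standard curve close to $\Delta$. By Lem. 2.5 the leaf contains a point $z$ whose angles are within $2\varepsilon$ of $x^*$ from a fixed time on. Let $t$ be the least integer with $K^t\ge\zeta^{-3/2}$.

Use (b) of Sec. 2.6 to pull the s-graph back along the trajectory of $z$, starting from time $t$. Apart from a bounded number of steps, each step shrinks the offset by $C/K$ and has derivative at most $CK$, where this $C$ does not depend on $K$. Since $K$ is large, the final offset is $O(\zeta^{5/4})$ and the center rate is $O(\zeta^{-7/4})$.

By Lem. 3.2(1), the s-graph is uniformly transverse to the center-unstable plane near $\Delta$. If the fixed iterate was chosen high enough, we therefore end with a plaque whose coordinate is $\zeta+O(\zeta^{5/4})$. It belongs to $\mathcal P$.

Call a segment of trajectory that runs through the three stages a **cycle**. Every cycle has center rate $O(\zeta^{1/4})$. Cycles stay in a neighborhood of $Y$ as small as we wish, provided Stage 2 is long enough and $\xi_*,\zeta$ are small. As $\zeta\to0$, they pass arbitrarily close to $s$. For fixed $\zeta$ their lengths are bounded.

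Fix a small $\zeta$. Let $\Gamma_1$ be the set of trajectories that are bi-infinite concatenations of cycles or of limits of cycles. It is compact, and the bundle $E_2$ is uniformly contracted on it. So it is hyperbolic of unstable dimension $1$.

Iterating the construction, every member of $\mathcal P$ contains a point whose backward trajectory is a concatenation of cycles. This trajectory converges to $\Gamma_1$, which is therefore nonempty. Starting with Stage 3 from a disc close to an s-graph in $W^s(Q)$ gives (C3).

A periodic orbit $P$ near $\Gamma_1$ passes close to $s$. So its strong manifolds contain discs close to given compact pieces of those of $\Sigma$. The transverse connection in Prop. 3.3 then gives $Q\to P$. Together with Prop. 2.12 for $j=2$, this is (C1). Also $W^{uu}(P)$ contains a standard curve close to $\Delta$. Applying Lem. 2.5 to all nearby curves gives (C2), because the selected trajectories stay close to $Y$.

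The cycles have bounded length and were obtained from strict $C^1$ inequalities, so they persist for nearby maps. Strong manifolds vary continuously, and the results of Sec. 2 allow perturbations. Hence the whole argument applies to nearby maps. ∎

*Proof of Thm. 1.1.* By Props. 3.4 and 2.1, the map has robust hetero-chaos with dimensions $1,2$ at the values of $K$ found in Prop. 3.1, once the period is large. The set is $\delta$-dense by Prop. 2.12, as in Sec. 2.8. These values of $K$ are dense in some interval $(K_0,\infty)$. By robustness each has a neighborhood on which the conclusion holds. ∎

### 3.4. Failure of shadowing

*Proof of Thm. 1.3.* Let $N\ge2$, and let $\Lambda$ be the hetero-chaotic set.

Take an $n$-periodic sequence $b_i\in2\pi\mathbb Z^N$ with $|b_i/K-u^*|\le c\varepsilon$. Choose lifts $\hat x_i$ of $x^*$ with $\hat x_i-\hat x_{i-1}=b_i$. Inverting $g$ in (1.1) gives a contraction, whose fixed point is a periodic trajectory within $\varepsilon$ of $(\hat x_i)$. It lies in $\Gamma_N$, and hence in $\Lambda$.

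Different sequences give velocities that differ by at least $1/K$ at some time. So $\Lambda$ contains at least $(c'\varepsilon K)^{Nn}$ points whose trajectories are pairwise $1/K$-separated within $n$ steps.

Suppose that $F$ has shadowing on $\Lambda$. Let $P\subset\Lambda$ be an $(N-1)$-unstable periodic orbit. Choose $\gamma<1/(3K)$ so small that a backward trajectory that follows $P$ within $\gamma$ lies in $W^u_{\rm loc}(P)$. Let $\beta$ correspond to $\gamma$.

Since $\Lambda$ is compact and has a dense trajectory, there is $\ell$ such that every point of $\Lambda$ can be reached from $P$ by a $\beta$-pseudo-trajectory in $\Lambda$ of length at most $\ell$. Follow $P$ in the past, then such a pseudo-trajectory, and then one of the periodic trajectories above. Shadowing these sequences gives at least $(c'\varepsilon K)^{Nn}$ points in
$$\bigcup_{i=0}^{\ell}F^i\big(W^u_{\rm loc}(P)\big)$$
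whose trajectories are pairwise $1/(3K)$-separated within $n$ steps.

This set is a finite union of smooth compact discs of dimension $N-1$, and it does not depend on $n$. In the variables $(x_{n-1},x_n)$ the map $F$ has Lipschitz constant at most $CK$. So the set contains at most $C_K(CK)^{(N-1)n}$ such separated points. For large $K$ this is a contradiction as $n\to\infty$. ∎
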